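\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theoremann}{Theorem}
\newtheorem{corollaryann}[theoremann]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
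\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\KH}{KH}

\begin{document}

\title{A reduced norm for the non-commutative id\`ele class spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Henrard and van Roosmalen described the $K$-theory of locally compact modules over a semisimple $\bQ$-algebra by a fiber sequence, and conjectured that $K_2$ depends only on the center. We prove that the entire $K$-theory spectrum, truncated to positive degrees, depends only on the center. This holds integrally, for every index, and with arbitrary ramification at the real places. Degree zero cannot be included. We also extend the fiber sequence to all $\bQ$-algebras and compute all positive even $K$-groups modulo divisible subgroups. The main tools are Jannsen's Hasse principle for Kato homology and an obstruction argument for cohomology with compact support.
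\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a $\bQ$-algebra and $\LCA_R$ the exact category of locally compact right $R$-modules. For a number field $F$, the group $K_1(\LCA_F)$ is the id\`ele class group, as predicted by Clausen \cite{Cla} and proved by Arndt and Braunling \cite{AB}. Braunling, Henrard and van Roosmalen \cite{BHR} treat finite-dimensional semisimple algebras $A$. They place $K(\LCA_A)$ in a fiber sequence and express $K_1$ through Fr\"ohlich's id\`eles. For $A$ simple with center $F$, they conjecture that $K_2(\LCA_A)\cong K_2(\LCA_F)$, and they derive this from a conjecture of Merkurjev and Suslin.

Matsukawa \cite{Mat} has recently proved the Merkurjev--Suslin conjecture, which settles degree two. He also constructs a map $\tau_{\geq1}K(\LCA_A)\to\tau_{\geq1}K(\LCA_F)$ which is an isomorphism in degrees $1\leq n\leq4$. Two restrictions remain. The prime $2$ has to be inverted if $A$ ramifies at a real place. Moreover, the fiber of the map is $\Sigma Z$, for a spectrum $Z$ with finite homotopy groups which is shown to vanish if each primary part of the index of $A$ is a prime or $4$. We remove both restrictions.

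First we free the fiber sequence from all hypotheses on the algebra. Write $\fd(R)$ for the $R$-modules of finite dimension over $\bQ$. Let $\LCA_{R,ab}\subseteq\LCA_R$ consist of the modules whose underlying object of $\LCA_\bQ$ is an adelic block in the sense of \cite[Definition 2.4]{BHR}, and let $\bA$ be the ad\`ele ring of $\bQ$.

\begin{theoremann}\label{thmA}
For every $\bQ$-algebra $R$ there is a fiber sequence
\[
K(\fd(R))\xrightarrow{\ -\otimes_\bQ\bA\ }K(\LCA_{R,ab})\longrightarrow K(\LCA_R),
\]
natural with respect to restriction of scalars.
\end{theoremann}

Here $K$ is Quillen's $K$-theory, whereas \cite{BHR} allows any localizing invariant in the semisimple case. Our main result concerns the third term.

\begin{theoremann}\label{thmB}
Let $A$ be any finite-dimensional $\bQ$-algebra, and let $F$ be the center of $A/\operatorname{rad}A$.
\begin{enumerate}
\item There is an equivalence of spectra
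\[
\Nrd\colon\tau_{\geq1}K(\LCA_A)\xrightarrow{\ \sim\ }\tau_{\geq1}K(\LCA_F).
\]
In particular, $K_n(\LCA_A)\cong K_n(\LCA_F)$ for all $n\geq1$.
\item If $A$ is simple of degree $d$ over $F$, one can choose $\Nrd$ so that, on all homotopy groups, $d\cdot\Nrd$ is the map induced by the forgetful functor $\LCA_A\to\LCA_F$.
\item If $A$ is simple, the untruncated spectra $K(\LCA_A)$ and $K(\LCA_F)$ are equivalent if and only if $A$ is a matrix algebra over $F$.
\end{enumerate}
\end{theoremann}

Property (2) is the one satisfied by the higher reduced norms over local fields in \cite{HLL}. Our equivalence depends on choices; see Remark \ref{rmk_canonical}. It has no counterpart for the first term of the fiber sequence: for the rational Hamilton quaternions, $K_1(A)\cong\bQ_{>0}$ is not isomorphic to $K_1(\bQ)$.

The proof also computes the groups. Put $w_q(F)=\#H^0(F,\bQ/\bZ(q))$, so that $w_1(F)=\#\mu(F)$.

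\begin{theoremann}\label{thmC}
Let $A$ be a central simple algebra over a number field $F$, and let $q\geq1$.
\begin{enumerate}
\item The group $K_{2q}(\LCA_A)$ is the direct sum of a divisible group and the group of coinvariants $\widehat{\bZ}(q)_{G_F}$, which is cyclic of order $w_q(F)$.
\item The homotopy group $\pi_{2q-1}$ of the profinite completion of $\tau_{\geq1}K(\LCA_A)$ is the Pontryagin dual of $H^1(F,\bQ/\bZ(1-q))$.
\end{enumerate}
\end{theoremann}

For $q=1$, part (1) gives the group $\mu(F)$ of the non-commutative Hilbert Reciprocity Law of \cite[Theorem 10.5]{BHR}. For $A=F$, compare Banaszak's higher Moore sequence \cite{Ban} and Braunling's duality theorem at odd primes \cite{Bra}.

Combined with \cite{Mat}, our results also determine the $K$-theory of $A$ itself. This is the only statement whose proof uses that preprint.

\begin{corollaryann}\label{corD}
Let $A$ be a central simple algebra over a number field $F$. Then Matsukawa's spectrum $Z$ vanishes. Hence $\tau_{\geq1}K(A)\simeq\tau_{\geq1}K(F)$ if $A$ splits at all real places, and in general this holds after inverting $2$.
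\end{corollaryann}

The proof of Theorem \ref{thmA} in \S\ref{sec_structure} follows the outline of \cite{BHR}, with hearts of quasi-abelian categories in place of percolating subcategories. Theorem \ref{thmB} has two main ingredients. The first is a Hasse principle for motives (\S\ref{sec_hasse}), which we deduce from Jannsen's theorem on Kato homology \cite{Jan}. That Kato homology measures a gap between motivic and \'etale cohomology is well known; see \cite{KS}. Applied to the twisted motivic cohomology of Kahn and Levine \cite{KL}, the Hasse principle shows that the completion of $K(\LCA_A)$ is given in positive degrees by twisted \'etale $K$-theory with compact support (\S\ref{sec_comp}). The second ingredient is that cohomology with compact support lives in three consecutive degrees, even at the prime $2$. This lets us remove the twist (\S\ref{sec_compact} and \S\ref{sec_norm}). The Kahn--Levine filtration, and gluing along arithmetic squares, are also used in \cite{Mat}.

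\section{Structure theory over arbitrary algebras}\label{sec_structure}

\textit{Conventions.} Large categories are handled by enlarging the universe. Degrees are homological unless written as upper indices, and $n$-connective means concentrated in degrees $\geq n$. For a spectrum $X$ we put $X^\wedge=\prod_\ell\lim_kX/\ell^k$. The Pontryagin dual is $(-)^\vee$, and $G_F$ is the absolute Galois group. Numbers in \cite{BHR} and \cite{Jan} refer to the arXiv versions.

We use the following facts on $\LCA_\bQ$ \cite[Lemma 2.10, Corollary 2.13, Theorem 4.15, Proposition 6.8]{BHR}.
\begin{enumerate}
\item[(S1)] Every object $M$ is a direct sum of a compact object, an adelic block and a discrete object. There are no non-zero maps from one of these three types to a later one. In particular, the discrete summand is a functorial quotient $M_{\mathrm{dis}}$.
\item[(S2)] Adelic blocks are injective.
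\item[(S3)] The functor $M\mapsto M_{\mathrm{dis}}$ sends conflations to complexes with finite-dimensional homology.
\end{enumerate}

The category $\sE=\LCA_R$ is quasi-abelian, so it is a full subcategory of an abelian category $\sH$, its right heart, with the following properties (dualize \cite[\S1.2]{Sch}).
\begin{enumerate}
\item[(H1)] $\sE$ is closed under quotients and extensions in $\sH$, and it carries the induced exact structure. Every object of $\sH$ embeds into an object of $\sE$.
\item[(H2)] For an abelian category $\mathsf{A}$, restriction is an equivalence from exact functors $\sH\to\mathsf{A}$ to exact functors $\sE\to\mathsf{A}$ that preserve all cokernels.
\end{enumerate}
Thus a map in $\sE$ which is epic in $\sH$ has dense image, and one which is monic in $\sH$ is an inflation. We use Quillen's resolution theorem (in its dual form), localization theorem and d\'evissage theorem \cite{Qui}. By (H1), $K(\sE)\simeq K(\sH)$.

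\begin{proof}[Proof of Theorem \ref{thmA}]
\textit{(Step 1)} The functor $D\colon\sE\to\Mod(R)/\fd(R)$, $M\mapsto M_{\mathrm{dis}}$, is exact by (S3). It preserves cokernels, because $M\mapsto M_{\mathrm{dis}}$ is left adjoint to the inclusion of discrete modules. Extend $D$ to $\sH$, and let $\sS$ be its kernel. The inclusion of discrete modules induces a functor $\Mod(R)/\fd(R)\to\sH/\sS$, which is inverse to $D$. Indeed, $M\to M_{\mathrm{dis}}$ is invertible in $\sH/\sS$ for $M\in\sE$, and (H2) extends this natural isomorphism to $\sH$.

\textit{(Step 2)} Put $\sE^f=\sE\cap\sS$. Given $B\in\sS$, choose an embedding $B\subseteq M$ with $M\in\sE$. The map $M\to(M/B)_{\mathrm{dis}}$ has dense image and discrete target, so it is a deflation. As $D$ inverts it, its kernel lies in $\sE^f$, and this kernel contains $B$. The resolution theorem gives $K(\sE^f)\simeq K(\sS)$. Now compare the localization sequences of $\fd(R)\subseteq\Mod(R)$ and $\sS\subseteq\sH$. The quotients agree, and $K(\Mod(R))=0$ by the Eilenberg swindle. We obtain a fiber sequence
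\[
K(\fd(R))\longrightarrow K(\sE^f)\longrightarrow K(\sE).
\]

\textit{(Step 3)} Over $\bQ$, write $M\in\sE^f$ as $M_c\oplus X\oplus\bQ^n$, with $M_c$ compact and $X$ an adelic block. Since $\bA/\bQ$ is compact, (S1) and (S2) show that
\[
M\longrightarrow a(M):=X\oplus\bA^n
\]
is the universal map from $M$ to an adelic block in $\LCA_\bQ$. By universality, $a(M)$ is an $R$-module, and we get a functor $a\colon\sE^f\to\LCA_{R,ab}$. By (S2) and the Yoneda lemma, $a$ sends conflations to sequences which are split exact over $\bQ$. So $a$ is exact. It is the identity on $\LCA_{R,ab}$, and it is $-\otimes_\bQ\bA$ on $\fd(R)$.

A map with compact source and dense image is a deflation. Hence the compact modules form a Serre subcategory $\mathsf{C}$ of $\sS$. It has countable products, so $K(\mathsf{C})=0$ and $K(\sE^f)\simeq K(\sS/\mathsf{C})$. The map $M\to a(M)$ is admissible with compact kernel and cokernel, hence invertible in $\sS/\mathsf{C}$. Therefore $a$ induces an inverse to $K(\LCA_{R,ab})\to K(\sE^f)$. All the functors used are compatible with restriction of scalars.
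\end{proof}

\begin{proposition}\label{prop_devissage}
If $J\subseteq R$ is a nilpotent ideal, then $K(\LCA_{R/J})\simeq K(\LCA_R)$.
\end{proposition}

\begin{proof}
Let $\mathsf{B}\subseteq\sH$ consist of the subobjects of objects of $\LCA_{R/J}$. A quotient in $\sH$ of a module killed by $J$ is killed by $J$, by density. So $\mathsf{B}$ is closed under subobjects, quotients and finite sums. Every $M\in\sE$ has a finite filtration by the closed submodules $\{x\mid xJ^i=0\}$, with layers in $\LCA_{R/J}$. It induces a filtration with layers in $\mathsf{B}$ on each subobject of $M$. D\'evissage gives $K(\mathsf{B})\simeq K(\sH)$. Finally $\mathsf{B}\cap\sE=\LCA_{R/J}$, so the resolution theorem applies to $\LCA_{R/J}\subseteq\mathsf{B}$.
\end{proof}

Since $\LCA_{R\times R'}=\LCA_R\times\LCA_{R'}$, this reduces Theorem \ref{thmB} to simple algebras. From now on, $F$ is a number field.

\section{A Hasse principle for motives}\label{sec_hasse}

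Fix a prime $\ell$. Let $\mathsf{DM}$ be the stable $\infty$-category of unbounded effective motives over $F$ \cite{CD}. It is generated by the compact objects $M(W)$, for $W$ connected, smooth and projective. For a field $E\supseteq F$, write $R\Gamma(E,N)$ for the complex of sections of $N$ over $E$. It commutes with colimits in $N$. If $\dim W=e$, duality gives
\begin{equation}\label{eq_duality}
R\Gamma(E,M(W)(j)/\ell)\simeq R\Gamma_{\mathrm{Zar}}(W_E,\bZ/\ell(e+j))[2e].
\end{equation}
By the theorem of Rost and Voevodsky \cite{Voe}, with $\epsilon$ the map from the \'etale to the Zariski site,
\begin{equation}\label{eq_BL}
\bZ/\ell(j)\simeq\tau^{\leq j}R\epsilon_*\mu_\ell^{\otimes j}.
\end{equation}
Recall also that for a finite Galois module $M$ and $i\geq3$, the group $H^i(F_v,M)$ vanishes unless $v$ is real, and
\begin{equation}\label{eq_tate}
H^i(F,M)\cong\prod\nolimits_vH^i(F_v,M),
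\end{equation}
see \cite[I.4.10]{Mil}.

The \emph{Kato homology} of $W_E$ is $\KH_a(W_E)=H^{e-a}_{\mathrm{Zar}}(W_E,R^{e+2}\epsilon_*\mu_\ell^{\otimes(e+1)})$. By the Bloch--Ogus resolution, this is the homology of Kato's complex, whose term in degree $a$ is $\bigoplus_{\dim x=a}H^{a+2}(k(x),\mu_\ell^{\otimes(a+1)})$.

\begin{theorem}[{Jannsen \cite[Theorem 0.5]{Jan}}]\label{thm_jannsen}
For $W$ connected, smooth and projective over $F$, restriction defines an injection $\KH_a(W)\to\bigoplus_v\KH_a(W_{F_v})$. It is bijective for $a>0$, and its cokernel $c(W)$ for $a=0$ has order $\ell$.
\end{theorem}

\begin{proposition}\label{prop_hasse}
Let $Y$ be a Severi--Brauer variety over $F$, and let $Q\in\mathsf{DM}$ satisfy $Q\otimes M(Y)=0$. Then for all $q\geq1$,
\[
R\Gamma(F,Q(q)/\ell)\xrightarrow{\ \sim\ }\prod\nolimits_vR\Gamma(F_v,Q(q)/\ell).
\]
\end{proposition}

\begin{proof}
By transfer, the map in question is a retract of the one over $F(\mu_\ell)$. So we may assume $\mu_\ell\subset F$, and fix a generator $\tau$ of $H^0(F,\bZ/\ell(1))$. Choose a finite set $S$ of places, containing the infinite ones, such that $Y(F_v)\neq\varnothing$ for $v\notin S$. For such $v$, the motive $Q_{F_v}$ is a retract of $(Q\otimes M(Y))_{F_v}=0$. Put
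\[
\Phi(N)=\fib\Big(R\Gamma(F,N)\to\bigoplus\nolimits_{v\in S}R\Gamma(F_v,N)\Big).
\]
This functor preserves colimits, and we must show $\Phi(Q(q)/\ell)=0$.

Let $\check Y$ be the cone of the augmentation $|M(Y^{\bullet+1})|\to\bZ$ of the \v{C}ech nerve. It is the colimit of its skeleta $\check Y_p$, $p\geq0$, with layers $M(Y^p)[p]$. We have $Q\simeq Q\otimes\check Y$. So it suffices to prove $\Phi(N\otimes\check Y(q)/\ell)=0$ for all $N$.

\textit{(Step 1)} Let $\kappa$ be the cone of $\tau\colon\bZ/\ell(1)\to\bZ/\ell(2)$. We claim that $\Phi(N\otimes\check Y\otimes\kappa)=0$ for all $N$. We may take $N=M(W)$. By \eqref{eq_duality} and \eqref{eq_BL},
\[
H^{2-a}(E,M(W')\otimes\kappa)\cong\KH_a(W'_E)
\]
for every smooth projective $W'$, compatibly with extension of $E$. So the skeletal filtration yields a convergent spectral sequence for $R\Gamma(E,M(W)\otimes\check Y\otimes\kappa)$, whose first page consists of the complexes
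\[
L_a(E)=\big(\cdots\to\KH_a((W\times Y^2)_E)\to\KH_a((W\times Y)_E)\to\KH_a(W_E)\big).
\]
All the varieties $W'=W\times Y^p$ are connected. By Theorem \ref{thm_jannsen}, the map $L_a(F)\to\bigoplus_vL_a(F_v)$ is injective, and bijective for $a>0$. For $a=0$, its cokernel has the terms $c(W')$.

The map $c(W')\to c(\Spec F)=\bZ/\ell$ is onto, because $W'$ has an $F_v$-point for some finite place $v$, and $\Br(F_v)[\ell]$ maps onto $c(\Spec F)$. Hence it is bijective. The cokernel is therefore the acyclic complex $\cdots\xrightarrow{1}\bZ/\ell\xrightarrow{0}\bZ/\ell\xrightarrow{1}\bZ/\ell$. For $v\notin S$, a point of $Y(F_v)$ contracts $L_a(F_v)$. So $L_a(F)\to\bigoplus_{v\in S}L_a(F_v)$ is a quasi-isomorphism, which proves the claim.

\textit{(Step 2)} For $j\geq1$, the cone of $\tau\colon N(j)/\ell\to N(j+1)/\ell$ is $N(j-1)\otimes\kappa$, and $N(j-1)$ is effective. By Step 1,
\[
\Phi(N\otimes\check Y(q)/\ell)\simeq\Phi^{\et}(N\otimes\check Y),\qquad\text{where }\Phi^{\et}(N):=\colim_j\Phi(N(j)/\ell).
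\]

\textit{(Step 3)} It remains to show $\Phi^{\et}(M(W)\otimes\check Y)=0$. For compact $N$, let $\overline N$ be its \'etale realization mod $\ell$, a bounded complex of finite Galois modules. The natural map
\[
\colim_jR\Gamma(E,N(j)/\ell)\longrightarrow R\Gamma_{\et}(E,\overline N)
\]
is an equivalence. Indeed, for $N=M(W')$ this follows from \eqref{eq_duality} and \eqref{eq_BL}, and these motives generate. The realization of $M(W')$ is \'etale homology, which is connective. Since $\check Y$ vanishes over $\overline F$, the realization of $M(W)\otimes\check Y_p$ is $p$-connective. By \eqref{eq_tate}, $\Phi^{\et}(M(W)\otimes\check Y_p)$ is then $(p-3)$-connective. The colimit over $p$ is zero.
\end{proof}

\section{Cohomology with compact support}\label{sec_compact}

Let $S$ be a finite set of places containing the infinite ones. Suppose $\cF$ is a functor from commutative $\cO_{F,S}$-algebras to spectra which commutes with filtered colimits. With $T\supseteq S$ running through finite sets, define
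\[
\prod\nolimits'_v\cF(F_v)=\colim_T\Big(\prod_{v\in T}\cF(F_v)\times\prod_{v\notin T}\cF(\cO_v)\Big),\qquad
C(\cF)=\cofib\Big(\cF(F)\to\prod\nolimits'_v\cF(F_v)\Big).
\]
The last map is the colimit of the diagonal maps out of $\cF(\cO_{F,T})$. Enlarging $S$ does not change $C(\cF)$.

Now fix a prime $\ell$, assume that $S$ contains the places above $\ell$, and put $U=\Spec\cO_{F,S}$. Let $\cD$ be the stable $\infty$-category of bounded \'etale sheaves of spectra, on finitely presented $U$-schemes, whose homotopy sheaves are locally constant with finite $\ell$-groups as stalks. It is essentially small and has its standard $t$-structure. We evaluate its objects on arbitrary $\cO_{F,S}$-algebras by filtered colimits. This gives an exact functor $C$ on $\cD$.

\begin{lemma}\label{lem_amplitude}
On $\cD$, we have $C=\lim_TC_T$ for exact functors $C_T$ whose values have finite homotopy groups. For $M$ in the heart of $\cD$, the spectra $C_T(M)$ and $C(M)$ lie in degrees $[-2,0]$. The groups $H^i(C(M)):=\pi_{-i}C(M)$ are profinite, and with $M^*=\Hom(M,\mathbb{G}_m)$,
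\[
H^2(C(M))=H^0(F,M^*)^\vee,\quad H^1(C(M))=H^1(F,M^*)^\vee,\quad
H^0(C(M))\supseteq\frac{\prod_vH^0(F_v,M)}{H^0(F,M)}.
\]
\end{lemma}

\begin{proof}
Put $C_T(\cF)=\cofib\big(\cF(U)\to\prod_{v\in S}\cF(F_v)\times\prod_{v\in T\setminus S}\cF(\cO_v)\big)$. By excision, $C=\lim_TC_T$, and
\[
C_T(\cF)\simeq\cofib\Big(\cF(\cO_{F,T})\to\prod\nolimits_{v\in T}\cF(F_v)\Big).
\]
All cohomology groups involved are finite, and $H^0(\cO_{F,T},M)\to H^0(F_v,M)$ is injective. This gives the finiteness, the vanishing in positive degrees and the statement on $H^0$. For $i\geq1$, the group $H^i(C_T(M))$ is the compactly supported cohomology $H^{i+1}_c(\cO_{F,T},M)$ of \cite[II.2]{Mil}, since Tate cohomology and ordinary cohomology at the infinite places agree in positive degrees. By Artin--Verdier duality \cite[II.3.3]{Mil}, it is $H^{2-i}(\cO_{F,T},M^*)^\vee$. In particular it vanishes for $i\geq3$. Now pass to the limit over $T$.
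\end{proof}

Let $Y\to U$ be a Severi--Brauer scheme, and write $\cF^Y=\cF(Y\times_U-)$. Since $Y$ is \'etale locally a projective space, $\cF\mapsto\cF^Y$ is an exact endofunctor of $\cD$. The next result says that, for the functor $C$, the scheme $Y$ behaves as if it had a section.

\begin{proposition}\label{prop_retraction}
The natural transformation $\iota\colon C(\cF)\to C(\cF^Y)$ of exact functors on $\cD$ admits a retraction $r$.
\end{proposition}

\begin{proof}
Let $G=\fib(\iota)$. We show that every natural transformation $G\to C$ is null, so that the fiber sequence splits.

Projective space is connected and has no $H^1$. Hence, if $\cF$ lies in degrees $\leq0$, then $\fib(\cF\to\cF^Y)$ lies in degrees $\leq-3$. By Lemma \ref{lem_amplitude}, so does $G(\cF)$. It follows that
\[
\Omega^\infty G(\tau_{\geq3}\cF)\simeq\Omega^\infty G(\cF)\qquad\text{for all }\cF\in\cD.
\]
So $\Omega^\infty G$ restricts to a left exact functor on $\cD_{\geq3}$. This restriction is a filtered colimit of corepresentable functors $\Map(P_i,-)$ with $P_i\in\cD_{\geq3}$, and then $\Omega^\infty G=\colim_i\Map(P_i,-)$ on all of $\cD$. Exact functors to spectra are equivalent, via $\Omega^\infty$, to left exact functors to spaces \cite[Corollary 1.4.2.23]{Lur}. The Yoneda lemma gives
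\[
\Map(G,C)\simeq\Omega^\infty\lim_{i,T}C_T(P_i).
\]
By Lemma \ref{lem_amplitude}, each $C_T(P_i)$ is $1$-connective with finite homotopy groups. It is thus its own double dual for Brown--Comenetz duality $I$, and the limit equals $I(\colim_{i,T}IC_T(P_i))$. This filtered colimit lies in degrees $\leq-1$. So the limit is $1$-connective, and $\Map(G,C)$ is connected.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory computations}\label{sec_comp}

Let $A$ be central simple of degree $d$ over $F$. Choose a maximal order $\mathfrak{A}$, and put $K^A(R)=K(\mathfrak{A}\otimes_{\cO_F}R)$ and $A_v=A\otimes_FF_v$. By \cite[Theorem 6.1]{BHR}, we have $K(\LCA_{A,ab})\simeq\prod'_vK^A(F_v)$. So the fiber sequence says that $K(\LCA_A)\simeq C(K^A)$. Since $K_0(A)\to\prod_vK_0(A_v)$ is injective,
\begin{equation}\label{eq_XA}
X_A:=\tau_{\geq1}K(\LCA_A)\simeq C(\tau_{\geq1}K^A),\qquad K_0(\LCA_A)=\Big(\prod\nolimits_vK_0(A_v)\Big)\Big/K_0(A).
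\end{equation}

Fix $\ell$, and let $S$ also contain the places where $A$ ramifies. Then $\mathfrak{A}$ is Azumaya over $U$. Let $\cK^A_{k,n}$ be the truncation $\tau_{\leq2n}$ of the \'etale sheafification of $(\tau_{\geq1}K^A)/\ell^k$. By Morita invariance, Gabber's rigidity theorem \cite{Gab} and Suslin's computation for algebraically closed fields \cite{Sus}, its non-zero homotopy sheaves are
\begin{equation}\label{eq_sheaves}
\pi_{2q}\cK^A_{k,n}=\mu_{\ell^k}^{\otimes q}\qquad(1\leq q\leq n).
\end{equation}
This identification does not depend on the local Morita equivalence, since any two differ by a line bundle. In particular $\cK^A_{k,n}\in\cD$.

\begin{proposition}\label{prop_descent}
The cofiber of $X_A/\ell^k\to\lim_nC(\cK^A_{k,n})$ lies in degrees $\leq0$.
\end{proposition}

\begin{proof}
The cofiber sequences $\cK^A_{1,n}\to\cK^A_{k+1,n}\to\cK^A_{k,n}$ reduce us to $k=1$. By Lemma \ref{lem_amplitude}, the tower in $n$ is eventually constant in each degree. So we fix $n$, put
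\[
\Delta=\cofib\big((\tau_{\geq1}K^A)/\ell\to\cK^A_{1,n}\big),
\]
and show that $\pi_iC(\Delta)=0$ for $1\leq i\leq n$.

\textit{(Step 1)} Let $\bZ_A\subseteq\bZ$ be the sheaf with transfers on smooth $F$-schemes whose value on a connected $W$ is $\ind(A_{F(W)})\bZ$. Put $\bZ_A(q)=\bZ_A\otimes\bZ(q)$. By \cite[Theorem 1 and \S1]{KL}, the spectrum $K^A(E)$ has a filtration $f_qK^A(E)$, $q\geq0$, natural in the field $E\supseteq F$, with layers
\[
R\Gamma(E,\bZ_A(q))[2q].
\]
Here $f_qK^A(E)$ is $q$-connective, as it is the realization of a simplicial connective spectrum which vanishes in simplicial degrees $<q$. In particular $f_1K^A(E)=\tau_{\geq1}K^A(E)$.

Let $Y$ be the Severi--Brauer variety of $A$, and let $Q=\bZ/\bZ_A$. The restriction of $Q$ to smooth $Y$-schemes is zero. By the projection formula for the smooth morphism $Y\to\Spec F$, we get $Q\otimes M(Y)=0$.

\textit{(Step 2)} Over an algebraically closed field, the $q$-th layer mod $\ell$ is $\mu_\ell^{\otimes q}[2q]$. So on the \'etale site of a field, the filtration mod $\ell$ sheafifies to the Postnikov filtration. Hence the map defining $\Delta(E)$ factors through $(f_1/f_{n+1})K^A(E)/\ell$. Let
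\[
\Delta'(E)=\cofib\big((f_1/f_{n+1})K^A(E)/\ell\to\cK^A_{1,n}(E)\big).
\]
Then $\pi_i\Delta(E)=\pi_i\Delta'(E)$ for $i\leq n$. The spectrum $\Delta'(E)$ has a finite filtration with layers $\Delta_q(E)[2q]$, $1\leq q\leq n$, where $\Delta_q(E)$ is the cone of
\[
R\Gamma(E,\bZ_A(q)/\ell)\longrightarrow R\Gamma(E,\bZ/\ell(q))\longrightarrow R\Gamma_{\et}(E,\mu_\ell^{\otimes q}).
\]
By \eqref{eq_BL}, there are natural cofiber sequences
\[
R\Gamma(E,Q(q)/\ell)\longrightarrow\Delta_q(E)\longrightarrow\tau^{>q}R\Gamma_{\et}(E,\mu_\ell^{\otimes q}).
\]

\textit{(Step 3)} Consider the cofiber of $\Delta'(F)\to\prod_v\Delta'(F_v)$, with the unrestricted product. The terms involving $Q$ contribute nothing, by Proposition \ref{prop_hasse}. Neither does Galois cohomology in degrees $\geq3$, by \eqref{eq_tate}. What remains is $H^2$ for $q=1$, that is, the injection $\Br(F)[\ell]\to\prod_v\Br(F_v)[\ell]$ in degree $0$. So this cofiber is concentrated in degree $0$. Therefore
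\begin{equation}\label{eq_defect}
\pi_i\Delta(F)\longrightarrow\prod\nolimits_v\pi_i\Delta(F_v)
\end{equation}
is bijective for $1\leq i\leq n$ and injective for $i=0$.

\textit{(Step 4)} For $v\notin S$, the order $\mathfrak{A}\otimes\cO_v$ is a matrix algebra. By rigidity, $\Delta(\cO_v)$ agrees with the value of $\Delta$ on the finite residue field. Quillen's computation \cite{QuiF} then gives $\pi_i\Delta(\cO_v)=0$ for $i\leq2n$. In these degrees, $\pi_i\prod'_v\Delta(F_v)=\bigoplus_v\pi_i\Delta(F_v)$ embeds into the target of \eqref{eq_defect}. So $\pi_i\Delta(F)\to\pi_i\prod'_v\Delta(F_v)$ is also bijective for $1\leq i\leq n$ and injective for $i=0$.
\end{proof}

We now let $\ell$ vary, choosing $S$ for each $\ell$. Put
\[
\widehat C^A=\prod_\ell\lim_{k,n}C(\cK^A_{k,n}),\qquad C_q=\prod_\ell\lim_kC(\mu_{\ell^k}^{\otimes q}),\qquad h^i(q)=\pi_{-i}C_q.
\]
By Proposition \ref{prop_descent},
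\begin{equation}\label{eq_completion}
X_A^\wedge\simeq\tau_{\geq1}\widehat C^A.
\end{equation}
The spectrum $\widehat C^A$ is the limit of a tower, indexed by $n$, with layers $\Sigma^{2q}C_q$ for $q\geq1$. These layers do not depend on $A$. By Lemma \ref{lem_amplitude}, and since limits of profinite groups are exact, $C_q$ lies in degrees $[-2,0]$, and
\[
h^1(q)=H^1(F,\bQ/\bZ(1-q))^\vee,\qquad h^2(q+1)=\widehat\bZ(q)_{G_F}.
\]
For $q\geq1$ the last group is cyclic of order $w_q(F)$. The group $h^0(q)$ is torsion-free, since $C_q/\ell=C(\mu_\ell^{\otimes q})$ has no $\pi_1$. All connecting maps of the tower vanish on homotopy groups for degree reasons. Hence, for $q\geq1$,
\begin{equation}\label{eq_groups}
\pi_{2q-1}X_A^\wedge=h^1(q),\qquad0\to h^2(q+1)\to\pi_{2q}X_A^\wedge\to h^0(q)\to0.
\end{equation}
Moreover, $C_q\otimes\bQ/\bZ$ lies in degrees $[-1,0]$ for $q\geq2$, and in degrees $\leq0$ for $q=1$. So for $i\geq2$ a single layer contributes:
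\begin{equation}\label{eq_torsion}
\pi_i(X_A\otimes\bQ/\bZ)=\pi_{i-2q}(C_q\otimes\bQ/\bZ),\qquad q=\lceil i/2\rceil.
\end{equation}

Recall that for any spectrum $X$, the fiber $V(X)$ of $X\to X^\wedge$ is rational.

\begin{lemma}\label{lem_even}
For $q\geq1$, the image of $K_{2q}(\LCA_A)$ in $\pi_{2q}X_A^\wedge$ is $h^2(q+1)$.
\end{lemma}

\begin{proof}
Every torsion class in $\pi_{2q}X_A^\wedge$ lifts to $\pi_{2q}X_A$, because $V(X_A)$ is rational. It remains to see that $K_{2q}(\LCA_A)\to h^0(q)$ is zero.

On the image of $\prod'_vK_{2q}(A_v)$, this map is computed mod $\ell^k$ by the maps
\[
K_{2q}(A_v)\longrightarrow H^0(F_v,\mu_{\ell^k}^{\otimes q})\subseteq\pi_{2q}(K(\overline{F_v})/\ell^k).
\]
They factor through the divisible group $K_{2q}(\overline{F_v})$ \cite{Sus}, so they vanish. The quotient of $K_{2q}(\LCA_A)$ by this image is the kernel of $K_{2q-1}(A)\to\prod'_vK_{2q-1}(A_v)$. This kernel is torsion. Indeed, rationally we may replace $A$ by $F$; then the case $q=1$ is clear, and for $q\geq2$ the Borel regulator at the infinite places is rationally injective \cite{Bor}. Since $h^0(q)$ is torsion-free, we are done.
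\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (2) is contained in \eqref{eq_groups}. The kernel of the surjection $K_{2q}(\LCA_A)\to h^2(q+1)$ is a quotient of $\pi_{2q}V(X_A)$. So it is divisible, hence a direct summand. This proves (1).
\end{proof}

\section{The reduced norm}\label{sec_norm}

Let $\rho\colon X_A\to X_F$ be induced by the forgetful functor. It is a rational equivalence, since both composites of the forgetful functor with $-\otimes_FA$ are isomorphic to the sum of $d^2$ copies of the identity. Under \eqref{eq_XA}, $\rho$ comes from restriction of scalars $K^A\to K^F$. On the sheaves \eqref{eq_sheaves}, this is multiplication by $d$, because the module of row vectors over $M_d(R)$ has rank $d$ over $R$.

\begin{proof}[Proof of Theorem \ref{thmB}(1) and (2)]
By Proposition \ref{prop_devissage}, we may assume that $A$ is simple.

\textit{(Step 1: the completions)} Fix $\ell$, and use the same set $S$ for $A$ and $F$. Let $Y\to U$ be the Severi--Brauer scheme of $\mathfrak{A}$. Over $Y$, the algebra $\mathfrak{A}$ is the endomorphism algebra of a vector bundle. Morita equivalence therefore identifies the restrictions of $K^A$ and $K^F$ to $Y$-schemes. With the retraction of Proposition \ref{prop_retraction}, we obtain maps
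\[
C(\cK^A_{k,n})\xrightarrow{\ \iota\ }C\big((\cK^A_{k,n})^Y\big)\simeq C\big((\cK^F_{k,n})^Y\big)\xrightarrow{\ r\ }C(\cK^F_{k,n}),
\]
coherently in $k$ and $n$. The Morita equivalence is the identity on the homotopy sheaves \eqref{eq_sheaves}. By naturality of $r$, the composite induces $r\iota=\mathrm{id}$ on each layer $C(\mu_{\ell^k}^{\otimes q})[2q]$.

Passing to the limit over $k$ and the product over $\ell$, we get a map of towers which is the identity on all layers $\Sigma^{2q}C_q$. By \eqref{eq_completion}, it induces an equivalence
\[
\theta\colon X_A^\wedge\xrightarrow{\ \sim\ }X_F^\wedge.
\]
The map $d\theta-\rho$ is zero on the layers. By \eqref{eq_groups}, Lemma \ref{lem_even} and \eqref{eq_torsion}, for all $n\geq1$:
\begin{enumerate}
\item[(a)] $d\theta-\rho$ vanishes on the image of $\pi_nX_A$ in $\pi_nX_A^\wedge$;
\item[(b)] $d\theta-\rho$ vanishes on $\pi_{n+1}(X_A\otimes\bQ/\bZ)$.
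\end{enumerate}

\textit{(Step 2: an integral lift)} Put $V=V(X_F)$. As $V$ is rational, homotopy classes of maps into $V$ or $\Sigma V$ correspond bijectively to graded homomorphisms on homotopy groups. Consider the composite
\[
X_A\longrightarrow X_A^\wedge\xrightarrow{\ \theta\ }X_F^\wedge\longrightarrow\Sigma V.
\]
By (a), $d$ times this map vanishes on homotopy groups. So the map is null, and there is $N\colon X_A\to X_F$ with $N^\wedge=\theta$.

\textit{(Step 3: correcting the lift)} Let $\delta_n\colon\pi_nX_A\to\pi_nX_F$ be induced by $dN-\rho$. The torsion of $\pi_nX_A$ is the image of $\pi_{n+1}(X_A\otimes\bQ/\bZ)$. So by (b), $\delta_n$ factors through the maximal torsion-free quotient $B$ of $\pi_nX_A$. By (a), it takes values in the image of $\pi_nV$. This image is $\pi_nV/\Lambda$, where $\Lambda$ is a quotient of $\pi_{n+1}X_F^\wedge$.

Homotopy groups of complete spectra satisfy $\Ext(\bQ,-)=0$. Hence $\Ext(\bQ,\Lambda)=0$, and then $\Ext(B,\Lambda)=0$, because $B$ embeds into $B\otimes\bQ$. So each $\delta_n$ lifts to $\pi_nV$. Let $\varphi\colon X_A\to V$ realize these lifts, and define
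\[
\Nrd=N-\big(X_A\xrightarrow{\ \varphi/d\ }V\longrightarrow X_F\big).
\]
Then $d\cdot\Nrd=\rho$ on homotopy groups, so $\Nrd$ is a rational equivalence. Its completion is still $\theta$, as $V^\wedge=0$. Thus $\Nrd$ is an equivalence.
\end{proof}

\begin{remark}\label{rmk_canonical}
The map $\Nrd$ depends on the retractions $r$ and on the lifts chosen above. Its effect on the torsion subgroup of $K_n(\LCA_A)$, and on the quotient by the maximal divisible subgroup, does not. By \eqref{eq_groups}, \eqref{eq_torsion} and Lemma \ref{lem_even}, both are read off from the layers, where $\theta$ is the identity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
If $A$ is a matrix algebra, use Morita equivalence. Otherwise, choose a prime $\ell$ dividing $\ind A$, and put $q=\ell-1$. Let $\alpha\in\pi_{2q-1}\mathbb{S}$ be an element of order $\ell$; for $\ell=2$ this is $\eta$. We distinguish the two spectra by the action of $\alpha$ on $\pi_0$.

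\textit{(Step 1)} The element $\alpha$ is the Bockstein of a class $v_1\in\pi_{2q}(\mathbb{S}/\ell)$ with non-zero image in $\pi_{2q}(ku/\ell)$ \cite{Ada}. By \cite{Sus}, its image in $\pi_{2q}(K(\overline F)/\ell)=\mu_\ell^{\otimes q}\cong\bZ/\ell$ is therefore a generator. Proposition \ref{prop_descent} gives an exact sequence
\[
0\to H^2(C(\mu_\ell^{\otimes(q+1)}))\to\pi_{2q}(X_A/\ell)\to H^0(C(\mu_\ell^{\otimes q}))\to0.
\]
By Lemma \ref{lem_even}, the subgroup on the left is $K_{2q}(\LCA_A)/\ell$. So the Bockstein identifies
\[
K_{2q-1}(\LCA_A)[\ell]\cong H^0(C(\mu_\ell^{\otimes q}))\supseteq\Big(\prod\nolimits_v\bZ/\ell\Big)\Big/(\bZ/\ell).
\]
Represent $x\in K_0(\LCA_A)$ by $(x_v)\in\prod_vK_0(A_v)$, and let $\rk x_v$ be the image of $x_v$ in $K_0(A\otimes_F\overline{F_v})=\bZ$. Then $\alpha x$ corresponds to the class of $(\rk x_v\cdot v_1)_v$. Hence $\alpha x=0$ if and only if the integers $\rk x_v$ are all congruent mod $\ell$. This applies to the algebra $F$ as well, and shows that the kernel of $\alpha$ on $K_0(\LCA_F)$ is $\ell K_0(\LCA_F)$.

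\textit{(Step 2)} The index of $A$ is the least common multiple of the local indices, and the local invariants of $A$ sum to zero. So there are at least two places $u\neq w$ at which $\ind A/\ind A_v$ is prime to $\ell$. Let $x$ be given by the simple $A_u$-module at $u$ and by zero elsewhere. Its rank at $u$ is $\ind A_u$, which is divisible by $\ell$. So $\alpha x=0$.

In terms of the simple $A_v$-modules, the generator of $K_0(A)$ has coordinates $(\ind A/\ind A_v)_v$. These are non-zero mod $\ell$ at both $u$ and $w$, whereas $x$ has coordinates $1$ and $0$ there. By \eqref{eq_XA}, $x\notin\ell K_0(\LCA_A)$. Thus the two spectra are not equivalent.
\end{proof}

\section{A corollary regarding the \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$A$}{A}}

We quote \cite[Theorems 3 and 6]{Mat}, where $2$ is inverted throughout if $A$ ramifies at a real place. There is a map $g\colon\tau_{\geq1}K(A)\to\tau_{\geq1}K(F)$ whose fiber $Z$ is $4$-connective and bounded above, with finite homotopy groups. Moreover, $\Sigma Z$ is a direct summand of $\tau_{\geq2}K(\LCA_A)$.

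\begin{proof}[Proof of Corollary \ref{corD}]
Let $\ell$ be a prime which has not been inverted. Let $\beta\colon\Sigma^s\mathbb{S}/\ell\to\mathbb{S}/\ell$ be an Adams self-map, so that $s>0$ is even and $\beta$ is an isomorphism in complex $K$-theory \cite{Ada}. It induces maps $\Sigma^s\cK^A_{1,n}\to\cK^A_{1,n+s/2}$. By \cite{Sus}, their cofibers lie in degrees $\leq s$. Lemma \ref{lem_amplitude} and Proposition \ref{prop_descent} now show that
\[
\beta\colon\pi_i(X_A/\ell)\longrightarrow\pi_{i+s}(X_A/\ell)
\]
is bijective for $i\geq1$. Hence $\beta$ acts injectively on $\pi_*(\Sigma Z/\ell)$. As $Z$ is bounded above, $Z/\ell=0$. Since the homotopy groups of $Z$ are finite, $Z=0$, and $g$ is an equivalence.
\end{proof}

\begin{thebibliography}{BHR}

\bibitem[Ada]{Ada} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AB]{AB} P.~Arndt and O.~Braunling, \emph{On the automorphic side of the $K$-theoretic Artin symbol}, Selecta Math. \textbf{25} (2019); arXiv:1803.00507.

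\bibitem[Ban]{Ban} G.~Banaszak, \emph{Wild kernels and divisibility in $K$-groups of global fields}, arXiv:1208.2137.

\bibitem[Bor]{Bor} A.~Borel, \emph{Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{4} (1977), 613--636.

\bibitem[Bra]{Bra} O.~Braunling, \emph{Local compactness as the $K(1)$-local dual of finite generation}, arXiv:2301.05943.

\bibitem[BHR]{BHR} O.~Braunling, R.~Henrard and A.-C. van Roosmalen, \emph{A noncommutative analogue of Clausen's view on the id\`ele class group}, J. Inst. Math. Jussieu \textbf{23} (2024), 2777--2824; arXiv:2109.04331.

\bibitem[CD]{CD} D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Cla]{Cla} D.~Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[Gab]{Gab} O.~Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. \textbf{126} (1992), 59--70.

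\bibitem[HLL]{HLL} L.~Hesselholt, M.~Larsen and A.~Lindenstrauss, \emph{On the $K$-theory of division algebras over local fields}, Invent. Math. \textbf{219} (2020), 281--329.

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Hasse principles for higher-dimensional fields}, Ann. of Math. \textbf{183} (2016), 1--71; arXiv:0910.2803.

\bibitem[KL]{KL} B.~Kahn and M.~Levine, \emph{Motives of Azumaya algebras}, J. Inst. Math. Jussieu \textbf{9} (2010), 481--599; arXiv:0710.1614.

\bibitem[KS]{KS} M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle and motivic cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115} (2012), 123--183.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat]{Mat} H.~Matsukawa, \emph{Twisted $K$-theory and reduced norms over global and higher local fields}, arXiv:2611.29825.

\bibitem[Mil]{Mil} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

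\bibitem[Qu1]{QuiF} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem[Qu2]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Sch]{Sch} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. \textbf{76} (1999).

\bibitem[Sus]{Sus} A.~Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. \textbf{73} (1983), 241--245; \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
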